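# Tight approximability of node-disjoint paths in grids with sources on the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximum node-disjoint paths problem with $k$ demand pairs in an $n$-vertex square grid, when all sources lie on the grid boundary. We give a deterministic polynomial-time algorithm with approximation ratio $2^{O(\sqrt{\log k})}\le 2^{O(\sqrt{\log n})}$. This improves the randomized $2^{O(\sqrt{\log n}\log\log n)}$-approximation of Chuzhoy, Kim and Nimavat. We also prove a matching $2^{\Omega(\sqrt{\log n})}$ hardness of approximation, assuming $\mathrm{NP}\not\subseteq\mathrm{DTIME}(n^{O(\log n)})$.

## 1. Introduction

Let $G$ be the $\ell\times\ell$ grid and let $n=\ell^2$. We are given a set $M$ of $k\ge2$ *demands* $(s,t)$, each consisting of a source vertex and a destination vertex. The goal is to connect as many demands as possible by node-disjoint paths. In **Restricted NDP-Grid**, every source lies on the boundary of $G$, and the destinations are arbitrary.

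**Previous results.** Chuzhoy and Kim [3] gave an $\tilde O(n^{1/4})$-approximation for grids with arbitrary terminals. For Restricted NDP-Grid, Chuzhoy, Kim and Nimavat [5] gave a randomized $2^{O(\sqrt{\log n}\log\log n)}$-approximation. To our knowledge, this is the best known ratio.

The same authors proved two hardness results for neighbouring problems:

- $2^{\Omega(\sqrt{\log n})}$-hardness for *subgraphs* of grids with sources on the boundary, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$ [4]. The construction uses deleted vertices as obstacles.
- $2^{\Omega(\log^{1-\varepsilon}n)}$-hardness for full grids, unless $\mathrm{NP}\subseteq\mathrm{RTIME}(n^{\mathrm{polylog}\,n})$ [6]. The construction needs the terminals to be far from the boundary.

Neither applies to Restricted NDP-Grid, and we know of no earlier super-constant hardness for it.

**New results.**

**Theorem 1.** Restricted NDP-Grid has a deterministic polynomial-time $2^{O(\sqrt{\log k})}$-approximation algorithm. Since $k\le n^2$, the ratio is at most $2^{O(\sqrt{\log n})}$.

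**Theorem 2.** There is a constant $c>0$ such that Restricted NDP-Grid has no polynomial-time $2^{c\sqrt{\log n}}$-approximation unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$. Approximation within any constant factor is NP-hard. Both statements hold even if the sources are consecutive vertices of the top row and all destinations lie on one row.

Under this assumption, Theorem 1 is therefore optimal up to the constant in the exponent.

**Ideas and credit.** From [5] we take the plan of first selecting demands and then routing them. We also take the hierarchy of separated squares and the colouring of squares by intervals of sources. The three main steps are new.

1. A planarity count (Lemma 4) loses a constant factor per level of the hierarchy, where the "shadow property" of [5] loses $\log^6 n$.
2. A recursive greedy algorithm replaces the linear program. Its analysis follows Fisher, Nemhauser and Wolsey [9] and Chekuri and Pál [2].
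3. The paths are found inside level sets of a Lipschitz function (Lemma 6). This treats destinations near and far from the boundary in the same way.

The hardness proof follows the scheme of [4], which amplifies a 3SAT gap by recursive substitution. Our gadget encodes the formula in crossings alone, so it needs no obstacles. Apart from textbook facts, the only external result we use is the PCP theorem.

**Conventions.** Logarithms are binary. We draw $G$ on the points $\{1,\dots,\ell\}^2$. Distances and $\|\cdot\|$ refer to the maximum norm. The *width* of a set of demands is the diameter of its set of destinations. Put
$$\rho=\lceil\sqrt{\log n}\,\rceil,\qquad \eta=2^\rho,\qquad\text{so that }\eta^\rho\ge n .$$

## 2. Two consequences of planarity

Call a set $X$ of demands *tame* if its demands can be connected by pairwise disjoint polygonal curves in $[1,\ell]^2$ with the following property. For every destination $t$ of $X$ and every real $R\ge1$, at most $8R$ of the curves come within distance $R$ of $t$.

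Every routable set is tame. Indeed, the vertices within distance $R$ of $t$ form a subgrid with at most $8R$ border vertices. A path that starts on the boundary of $G$ and meets this subgrid must use a border vertex.

Let $\mathrm{opt}^*(Z)$ be the largest size of a tame subset of $Z$. It is an upper bound on the optimum for $Z$. Subsets of tame sets are tame, so $\mathrm{opt}^*$ is subadditive.

**Lemma 3.** Let $\tau_1,\dots,\tau_q$ be disjoint nonempty subsets of a tame set, each of width at most $d$, where $d\ge1$. There are connected polygonal sets $H_1,\dots,H_q\subseteq[1,\ell]^2$ such that $H_i$ contains the sources of $\tau_i$, and at most $16dq$ pairs of these sets intersect.

*Proof.* Choose a destination $c_i$ of $\tau_i$. Let $H_i$ consist of the curves of $\tau_i$ and the straight segments from $c_i$ to the other destinations of $\tau_i$.

The curves are disjoint, so a common point of $H_i$ and $H_j$ lies on an added segment, say one of $H_i$. Every point of $H_j$ is within distance $d$ of a curve of $\tau_j$. Hence a curve of $\tau_j$ comes within distance $2d$ of $c_i$. For fixed $i$, this happens for at most $16d$ indices $j$. ∎

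**Lemma 4.** Let $X$ be a tame set whose sources lie in $m$ disjoint arcs of the boundary of $G$. Let $X$ be partitioned into clusters of width at most $d$, where $d\ge1$. One can delete at most $200dm$ demands so that the remaining sources of each cluster lie in at most two of the arcs.

*Proof.* Consider triples of demands that belong to one cluster and have their sources in three different arcs. Delete a maximal family of disjoint such triples, and let $q$ be its size. Each cluster now uses at most two arcs.

Apply Lemma 3 to the triples. The intersection graph of the sets $H_i$ has average degree at most $32d$. By Turán's theorem, some $q'\ge q/(33d)$ of the sets are pairwise disjoint.

For each arc, place a new vertex outside the square and join it to the sources in that arc, without crossings. Contract each of the $q'$ disjoint sets to a vertex. The result contains a simple bipartite planar graph with $q'+m$ vertices and $3q'$ edges. Thus $3q'\le2(q'+m)$. This gives $q'\le2m$ and $3q\le198dm$. ∎

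## 3. Selecting demands

**Lemma 5.** Number the boundary vertices $0,1,2,\dots$ along the boundary cycle, starting anywhere. Let $Z$ be a set of demands and let $d_0\ge\dots\ge d_\rho\ge1$. Suppose that for each $h=0,\dots,\rho$ we are given a partition of $Z$ into *level-$h$ clusters* of width at most $d_h$, each partition refining the previous one.

In polynomial time we can find a list of at least $\mathrm{opt}^*(Z)/2^{O(\rho)}$ demands of $Z$, with strictly increasing sources, such that
$$|i-j|\le 2^{O(\rho)}d_h$$
whenever the $i$th and $j$th demands share a level-$h$ cluster.

*Proof.* An *interval of order $a$* is a set $[j\eta^a,(j+1)\eta^a)$ with $j$ an integer. A *profile* is a sequence of integers $\rho\ge\pi_0\ge\dots\ge\pi_\rho\ge0$. There are $\binom{2\rho+1}{\rho}\le4^\rho$ profiles, and we try all of them.

Given a profile, the *level-$h$ colour* of a demand is the interval of order $\pi_h$ containing its source. Put $B=800(\rho+1)4^\rho$. Call a set of demands

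- *consistent* if any two of its members in a common level-$h$ cluster have the same level-$h$ colour, for every $h$;
- *independent* if its sources are distinct and each level-$h$ colour occurs at most $2\rho\eta Bd_h$ times, for every $h$.

A consistent independent set, sorted by source, satisfies the required inequality. This is because all demands between two demands of one colour also have that colour.

**A large consistent independent set exists for some profile.** Let $X\subseteq Z$ be tame of size $K=\mathrm{opt}^*(Z)$. The *mass* of an interval is the number of sources of $X$ in it. Masses always refer to this original set.

Discard a demand if, for some $a<\rho$, its interval of order $a$ has less than $1/(2\rho\eta)$ times the mass of its interval of order $a+1$. An interval has $\eta$ subintervals of the next lower order, so each $a$ discards at most $K/(2\rho)$ demands. At least $K/2$ demands survive.

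For a surviving demand, let $\pi_h$ be the least order at which its interval has mass at least $Bd_h$. If $K<Bd_h$, put $\pi_h=\rho$ instead. This defines a profile. The demand's interval of order $\pi_h$ has mass at most $2\rho\eta Bd_h$. This is clear if $K<Bd_h$. Otherwise $\pi_h\ge1$, the interval of order $\pi_h-1$ has mass below $Bd_h$, and the bound follows because the demand survived.

Fix the most common profile, and let $X'$ be the set of survivors that have it. Then $X'$ is independent and $|X'|\ge K/(2\cdot4^\rho)$.

At level $h$, either $X'$ uses a single colour, or every colour it uses has mass at least $Bd_h$. In the second case it uses at most $K/(Bd_h)$ colours. Lemma 4 then deletes at most $200K/B$ demands and leaves at most two level-$h$ colours in each level-$h$ cluster. Over all levels we delete at most $200(\rho+1)K/B\le|X'|/2$ demands.

Finally, for $h=0,\dots,\rho$ in turn, keep only the more frequent level-$h$ colour in each level-$h$ cluster. The result is consistent and independent, and has size at least $K/8^{\rho+1}$.

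**Finding such a set.** Fix a profile. Independence is defined by capacities on a laminar family, so the independent sets form a matroid. Its rank function $\mathrm{rk}$ is monotone, submodular and computable in polynomial time. Write $\mathrm{rk}(Y\mid A)=\mathrm{rk}(Y\cup A)-\mathrm{rk}(A)$.

Define $\mathrm{Greedy}(h,C,A)$ as follows. If $h=\rho+1$, return $C$. Otherwise let $C_1,\dots,C_q$ be the nonempty intersections of $C$ with the level-$h$ clusters. For $j=1,\dots,q$:

1. Put $A_j=A\cup Y_1\cup\dots\cup Y_{j-1}$.
2. Split $C_j$ into nonempty classes by level-$h$ colour, and call $\mathrm{Greedy}(h+1,C',A_j)$ for each class $C'$.
3. Let $Y_j$ be a returned set that maximizes $\mathrm{rk}(Y_j\mid A_j)$.

Return $Y=Y_1\cup\dots\cup Y_q$.

We run $\mathrm{Greedy}(0,Z,\emptyset)$. Calls at the same depth have disjoint nonempty sets $C$, so there are at most $(\rho+2)|Z|$ calls. Two output demands in a common level-$h$ cluster come from the same call at depth $h+1$. Hence the output is consistent.

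We claim that the output $Y$ of $\mathrm{Greedy}(h,C,A)$ satisfies
$$\mathrm{rk}(U\mid A)\le(\rho+2-h)\,\mathrm{rk}(Y\mid A)$$
for every consistent $U\subseteq C$. This is clear for $h=\rho+1$. For $h\le\rho$, each set $U\cap C_j$ lies in one colour class. Submodularity and induction give
$$
\begin{aligned}
\mathrm{rk}(U\mid A)&\le \mathrm{rk}(Y\mid A)+\sum_j\mathrm{rk}(U\cap C_j\mid A_j)\\
&\le \mathrm{rk}(Y\mid A)+(\rho+1-h)\sum_j\mathrm{rk}(Y_j\mid A_j)
=(\rho+2-h)\,\mathrm{rk}(Y\mid A).
\end{aligned}
$$
For the right profile, a maximum independent subset of the output therefore has size at least $K/((\rho+2)8^{\rho+1})$. ∎

## 4. Routing in level sets

Let $\Omega=[0,\ell+1]^2$. The next lemma asks for two curves per demand. The curves $L_i$ may overlap one another freely, and so may the curves $R_i$.

**Lemma 6.** Let $(s_1,t_1),\dots,(s_r,t_r)$ be demands and let $\Lambda\ge1$. Suppose we are given polygonal curves $L_i,R_i\subseteq\Omega$, both joining $s_i$ to $t_i$, such that
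$$j-i\le\Lambda\bigl(1+\mathrm{dist}(L_i,R_j)\bigr)\qquad\text{for all }i<j.\tag{1}$$
Then we can route at least $r/(7\Lambda)$ of these demands in polynomial time, by node-disjoint paths that stay within distance $r+2$ of $\bigcup_iL_i$.

*Proof.* Replace each curve by a walk in $G$ with the same ends, all of whose vertices are within distance 2 of the curve. To do so, sample the curve at steps of at most $1/2$, round each sample to the grid, and fill in the diagonal steps.

Keep every $\lceil6\Lambda\rceil$th demand, starting with the first, and renumber. The vertex sets of the walks now satisfy
$$\mathrm{dist}(L_i,R_j)\ge6(j-i)-1-4\ge j-i\qquad(i<j).$$

Define an integer function on the vertices by
$$f(v)=\min_i\bigl(i+\mathrm{dist}(v,L_i)\bigr).$$
Fix $j$. Then $f\le j$ on $L_j$ and $f\ge j$ on $R_j$. The function $f$ is 1-Lipschitz in the maximum norm. So on each unit square of the grid, either $f\le j$ at all four corners, or $f\ge j$ at all four corners.

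Regard walks as edge sets modulo 2. The sum $L_j+R_j$ has all degrees even, so it is a sum of boundaries of unit squares. Write it as $F^-+F^+$, where $F^-$ collects the squares on which $f\le j$ and $F^+$ collects the others. Then
$$L_j+F^-=R_j+F^+.$$
The left side uses only vertices with $f\le j$, and the right side only vertices with $f\ge j$. So this edge set lies in $f^{-1}(j)$. If $s_j\ne t_j$, its odd-degree vertices are exactly $s_j$ and $t_j$, and it contains a path between them. If $s_j=t_j$, then $f(s_j)=j$ and the trivial path suffices.

We find a path in each set $f^{-1}(j)$ by breadth-first search. These sets are disjoint, and each of their vertices is within distance $r$ of some walk $L_i$. ∎

The parity argument above is the classical one behind Alexander's lemma in plane topology. The formula for $f$ is that of McShane's Lipschitz extension.

## 5. Proof of Theorem 1

### 5.1 Zones

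We use the following fact. Any two points $p,q\in\partial\Omega$ are joined by an arc of $\partial\Omega$ of length at most $2\|p-q\|$.

For each boundary vertex $s$, fix a point $\bar s\in\partial\Omega$ that is one horizontal or vertical unit step away. These points have the same cyclic order as the vertices, and they are at least 1 apart along $\partial\Omega$.

Consider a demand $(s,t)$, and let $y\ge1$ be the distance from $t$ to $\partial\Omega$. On a side of $\Omega$ nearest to $t$, take the two points at distance $y/2$ from the orthogonal projection of $t$. They are $y$ apart. So one of them, which we call $\bar t$, satisfies
$$\|\bar s-\bar t\|\ge y/2.\tag{2}$$

The *type* of the demand consists of the following data.

1. A symmetry of $\Omega$ after which $\bar t$ is on the bottom side and a shortest boundary arc from $\bar t$ to $\bar s$ starts leftwards. The remaining data refer to the position after this symmetry.
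2. The number $\sigma\in\{\pm\frac12\}$ for which $t=(x,y)$ and $\bar t=(x+\sigma y,0)$. We introduce *sheared coordinates* $(u,y)$ on the plane by $u=x+\sigma y$, so that $u(t)=u(\bar t)$. The maximum norm in these coordinates, written $|\cdot|$, is within a factor $3/2$ of $\|\cdot\|$.
3. The number $D\in\{\frac12,1,2,4,\dots\}$ with $D\le\|\bar s-\bar t\|<2D$.
4. The number $e\in\{\frac18(\frac98)^j:j\ge0\}$ with $8e\le y<9e$.
5. For each $h=0,\dots,\rho$, the parities of the indices $i,j$ of the *level-$h$ cell* containing $t$. Here $e_h=e/\eta^h$, and the level-$h$ cells are the sets $[ie_h,(i+1)e_h)\times[je_h,(j+1)e_h)$ in sheared coordinates.

There are $O(4^\rho\log^2n)=2^{O(\rho)}$ types. Note that $e\ge1/8$ and $e_\rho\le1$. By (2), also $e<D/2$.

A *zone* is the set of all demands with a given type and a given value of $z=\lfloor2u(t)/D\rfloor$.

**Proposition 7.** For each zone $Z$ we can route $\mathrm{opt}^*(Z)/2^{O(\rho)}$ of its demands in polynomial time, by paths within distance $O(D)$ of the point $(zD/2,0)$.

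We prove this in Sections 5.2 and 5.3. Fix a nonempty zone $Z$. Let $u^-$ and $u^+$ be the least and greatest $u$-coordinates of its destinations. In sheared coordinates, put
$$a=(u^--2e,0),\qquad b=(u^++2e,0),\qquad \Pi=[u^--2e,\,u^++2e]\times[0,10e].$$

We claim that $\Pi$ lies in $\Omega$, at distance at least $2e$ from the left, right and top sides. By convexity it suffices to check the corners of $\Pi$. For each corner there is a destination $(x,y)$ whose $x$-coordinate differs from the corner's by at most $2e+y/2\le y-2e$. That destination is at distance at least $y$ from the left and right sides. Moreover, the top side has height at least $2y\ge16e$. This proves the claim, and it follows that
$$y(p)\le5\,\mathrm{dist}(p,\partial\Omega)\qquad\text{for all }p\in\Pi.\tag{3}$$

For $(s,t)\in Z$, the distance from $\bar t$ to any point of the segment $[a,b]$ is less than
$$D/2+2e\le\max(D,4e)\le\|\bar s-\bar t\|.$$
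Hence $\bar s\notin[a,b]$. Let $\gamma$ be the other arc of $\partial\Omega$ from $a$ to $b$. We order the sources by the positions of the points $\bar s$ along $\gamma$. By item 1, the part of $\gamma$ from $a$ to any such $\bar s$ has length at most $4D$.

### 5.2 A well-ordered list

**Lemma 8.** In polynomial time we can find demands $(s_1,t_1),\dots,(s_r,t_r)$ of $Z$, with $r\ge\mathrm{opt}^*(Z)/2^{O(\rho)}$, such that:

- **(A)** the sources are distinct and occur in this order along $\gamma$;
- **(B)** if $t_i$ and $t_j$ share a level-$h$ cell, then $|j-i|\le2^{O(\rho)}(1+e_h)$;
- **(C)** if $i<j$, then $j-i=O\bigl(e+\max\{0,u(t_j)-u(t_i)\}\bigr)$.

*Proof.* Put $\kappa=\lceil600e\rceil=O(e)$. By item 4, the level-0 cells that contain destinations lie in a single row.

**The algorithm.** Consider every interval $I$ of sources and every interval $J$ of cells in this row. Apply Lemma 5 to the demands with source in $I$ and destination in $J$, using the cells as clusters and $d_h=1+2e_h$. Keep the first $\kappa$ entries of the resulting list, or all entries if there are fewer.

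Next, find pairs $(I_1,J_1),\dots,(I_q,J_q)$ whose lists have maximum total length, subject to $I_1<\dots<I_q$ and $J_1<\dots<J_q$. Here $<$ means "entirely before". This is a longest-path problem in an acyclic graph of polynomial size. Output the concatenation of the lists.

Property (A) is clear. Property (B) holds because demands that share a cell belong to the same list. For (C), let entries $i<j$ belong to lists $c\le c'$. Then $j-i<(c'-c+1)\kappa$. If $c'>c$, we also have $u(t_j)-u(t_i)\ge(c'-c-1)e$. Together these give (C).

**The length of the list.** Let $X\subseteq Z$ be tame of size $K=\mathrm{opt}^*(Z)$. Give each demand of $X$ a rank $\alpha$ by source order, and a rank $\beta$ by $u(t)$, with ties broken by $\alpha$. Extend its curve by the segments $[\bar s,s]$ and $[t,\bar t]$. Both segments have length less than $9e$.

Suppose two demands are ordered differently by $\alpha$ and $\beta$. The ends of their extended curves then alternate on $\partial\Omega$, so the extended curves meet. The original curves remain disjoint when the segments $[\bar s,s]$ are added. So a meeting point lies on the segment $[t,\bar t]$ of one of the two demands. The original curve of the other demand then comes within distance $18e$ of $t$.

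By tameness, there are at most $144eK$ such inverted pairs. For each demand, $|\alpha-\beta|$ is at most the number of inverted pairs containing it (an observation from [8]). The average of $|\alpha-\beta|$ is thus at most $288e$. So at least $K/2$ demands have $|\alpha-\beta|\le\kappa$.

Group these demands by $\lfloor\alpha/\kappa\rfloor$, and keep the groups in the best residue class modulo 4. The kept groups contain at least $K/8$ demands in total, and each contains at most $\kappa$.

Demands in different kept groups differ in $\alpha$ by more than $3\kappa$. They therefore differ in $\beta$ by more than $\kappa$, in the same direction. The demands of $X$ in one level-0 cell have consecutive $\beta$-ranks, and by tameness there are at most $144e\le\kappa$ of them. So the kept groups occupy disjoint, increasing intervals of cells, as well as disjoint, increasing intervals of sources.

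These intervals form a candidate sequence for the algorithm. Each group is tame, so by Lemma 5 the corresponding lists have total length at least $K/2^{O(\rho)}$. ∎

### 5.3 The curves

We now construct curves that satisfy (1) with $\Lambda=2^{O(\rho)}$ for the list of Lemma 8. All coordinates in this subsection are sheared.

If the level-$h$ cell of a destination $t$ is $[\xi,\xi+e_h)\times[\zeta,\zeta+e_h)$, put
$$a_h=(\xi-\tfrac14e_h,\ \zeta-\tfrac14e_h),\qquad b_h=(\xi+\tfrac54e_h,\ \zeta+\tfrac54e_h).$$
Also put $a_{-1}=a$, $b_{-1}=b$ and $a_{\rho+1}=b_{\rho+1}=t$.

For $0\le h\le\rho+1$, the *low link $h$* of $t$ joins $a_{h-1}$ to $a_h$ by two segments. The first has constant $u$ and the second has constant $y$. The *high link $h$* joins $b_{h-1}$ to $b_h$ in the same way.

In both coordinates we have $a_0\le a_1\le\dots\le t\le\dots\le b_1\le b_0$. Consequently:

- all links lie in $\Pi$;
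- low links satisfy $u\le u(t)$, and high links satisfy $u\ge u(t)$;
- for $0\le h\le\rho$, all links with index above $h$ lie in the box with corners $a_h$ and $b_h$.

**Lemma 9.** Let $t,t'$ be destinations of $Z$. Let $p$ lie on low link $h$ of $t$, and let $q$ lie on high link $h'$ of $t'$. Let $g$ be the minimum of $h$, $h'$ and all levels at which $t$ and $t'$ lie in different cells. If $g\le\rho$, then $|p-q|\ge e_g/4$.

*Proof.* Suppose first that $g<\min(h,h')$. The level-$g$ cells of $t$ and $t'$ are distinct and have the same parities, so they are at least $e_g$ apart. The points $p$ and $q$ are within $e_g/4$ of these cells, so $|p-q|\ge e_g/2$.

Now let $g=\min(h,h')$. The points $a_{g-1}$ and $b_{g-1}$ are the same for $t$ and $t'$. Both $u(t)$ and $u(t')$ lie between $u(a_{g-1})+e_g/4$ and $u(b_{g-1})-e_g/4$. So if $p$ or $q$ lies on the first segment of its link $g$, then $u(q)-u(p)\ge e_g/4$.

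Otherwise, let $\zeta$ and $\zeta'$ be the bottom heights of the level-$g$ cells of $t$ and $t'$. Then
$$y(p)\in[\zeta-\tfrac14e_g,\ \zeta+e_g],\qquad y(q)\in[\zeta',\ \zeta'+\tfrac54e_g].$$
One of the two points lies on the second segment of its link $g$. So $y(p)=\zeta-\frac14e_g$ or $y(q)=\zeta'+\frac54e_g$. In both cases
$$y(q)-y(p)\in(\zeta'-\zeta)+[\tfrac14e_g,\ \tfrac32e_g].$$
Since $\zeta'-\zeta$ is a multiple of $2e_g$, we get $|y(q)-y(p)|\ge e_g/4$. ∎

Let $L_i$ run from $s_i$ to $\bar s_i$, then along $\gamma$ to $a$, then along the low links to $t_i$. Let $R_i$ run from $s_i$ to $\bar s_i$, then along $\gamma$ to $b$, then along the high links to $t_i$.

Fix $i<j$, $p\in L_i$ and $q\in R_j$. We must show that $j-i\le2^{O(\rho)}(1+\|p-q\|)$. We may ignore the initial unit segments, since this changes distances by at most 2.

**Case 1: both points lie on links.** Define $g$ as in Lemma 9, with $t=t_i$ and $t'=t_j$.

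- If $g=0$, then $|p-q|\ge\max\{e/4,\ u(t_j)-u(t_i)\}$. By (C), $j-i=O(|p-q|)$.
- If $1\le g\le\rho$, then $t_i$ and $t_j$ share a level-$(g-1)$ cell, and $e_{g-1}=\eta e_g\le4\eta|p-q|$. Property (B) gives the bound.
- If $g=\rho+1$, they share a level-$\rho$ cell. Since $e_\rho\le1$, (B) gives $j-i\le2^{O(\rho)}$.

**Case 2: at least one point lies on $\gamma$.** If the other point lies on a link, replace it by the point of $[a,b]$ with the same $u$-coordinate. Call the resulting boundary points $p'$ and $q'$. By (3), $\|p'-q'\|\le6\|p-q\|$.

One of the two boundary arcs between $p'$ and $q'$ contains $\bar s_i,\dots,\bar s_j$. By (A), its length is at least $j-i$.

The other arc contains $[a,\bar t_j]$ if $p\in\gamma$, and it contains $[\bar t_i,b]$ if $q\in\gamma$. So its length is at least $2e+\max\{0,u(t_j)-u(t_i)\}$. By (C), this is at least a constant times $j-i$.

One of the two arcs has length at most $2\|p'-q'\|$. Hence $j-i=O(\|p-q\|)$.

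Thus (1) holds with $\Lambda=2^{O(\rho)}$, and Lemma 6 routes $r/2^{O(\rho)}$ demands. Every $L_i$ lies within distance $O(D)$ of $(zD/2,0)$. Also $r=O(D)$, because the points $\bar s_i$ lie on an arc of length at most $4D$. This proves Proposition 7. ∎

### 5.4 Combining the zones

Classify the zones by their type and by the residue of $z$ modulo a sufficiently large absolute constant. By Proposition 7, the routings of different zones in one class are disjoint. There are $2^{O(\rho)}$ classes, and $\sum_Z\mathrm{opt}^*(Z)\ge\mathrm{opt}^*(M)$. So the best class routes at least
$$\mathrm{opt}^*(M)/2^{O(\sqrt{\log n})}\tag{4}$$
demands.

### 5.5 Replacing $n$ by $k$

Before running this algorithm, we shrink the grid. Mark the first column, the last column and every column that contains a terminal. If $\ell>(2k+1)^2+1$, then two consecutive marked columns $c<c'$ satisfy $c'-c\ge2k+2$.

Apply the homeomorphism that fixes the region $x\le c+k$, moves the region $x\ge c'-k$ one unit to the left, and is linear in between. Do the same for rows. This gives an instance on the $(\ell-1)\times(\ell-1)$ grid with all sources on the boundary.

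Tame sets remain tame. Indeed, the map is a translation on the ball of radius $k$ around each terminal, and the tameness condition is vacuous for $R>k$. So $\mathrm{opt}^*$ does not decrease. Conversely, a routing in the smaller grid gives a routing in the larger grid by subdividing edges.

Repeat this step until $\ell=O(k^2)$, apply (4), and lift the routing back. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

We use the PCP theorem [1] in the following form. There is a constant $\varepsilon>0$ for which the following problem is NP-hard. Given a CNF formula with $\mu$ clauses, each on three distinct variables, distinguish between these cases:

- **Yes:** the formula is satisfiable.
- **No:** every assignment violates at least $\varepsilon\mu$ clauses.

### 6.1 Encoding the formula in a word

Put $N=4\mu$. We build a word $w$ over the letters $1,\dots,N$. The letters $1,\dots,\mu$ stand for the clauses. The other $3\mu$ letters are *guards*. Each variable receives as many private guards as it has occurrences.

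For a variable $v$, let $P_v$, $Q_v$ and $\Gamma_v$ be the increasing lists of the clauses containing $v$, the clauses containing $\neg v$, and the guards of $v$. The *block* of $v$ is
$$\overleftarrow{\Gamma_v}\ \overleftarrow{P_v}\ \overleftarrow{Q_v}\ P_v\ Q_v\ \Gamma_v ,$$
where an arrow denotes reversal. Positions in the first three lists are *opening*, and the others are *closing*. Let $w$ be the concatenation of all blocks. It has length $3N$, and each letter occurs at most six times.

A *chord* is a pair $p<q$ of positions with $w_p=w_q$. Two chords *cross* if they can be written as $(p,q)$ and $(p',q')$ with $p<p'<q<q'$.

**Lemma 10.**

(a) In the Yes case, we can choose a chord $(p_c,q_c)$ for every letter $c$, with $p_c$ opening and $q_c$ closing, so that every chosen position strictly between $p_c$ and $q_c$ carries a letter smaller than $c$.

(b) In the No case, every set of pairwise non-crossing chords with distinct letters has size at most $N-\varepsilon\mu$.

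*Proof.* (a) For a guard, choose its only chord. For a clause, choose a true literal, and take the two positions of the clause in that variable's block. No block then has chosen positions from both its $P$-lists and its $Q$-lists. The claim follows from the order of the lists.

(b) Fix such a set of chords. Inside the block of $v$, every chord of a letter of $P_v$ crosses every chord of a letter of $Q_v$. So we can set $v$ to satisfy all clauses whose chosen chord lies inside its block. Do this for every variable.

A violated clause either has no chosen chord, or has one that joins two blocks. In the second case the chord crosses all guard chords of those blocks. The clause then contains a variable none of whose guards has a chosen chord. Each variable has as many guards as occurrences. So the clauses of the second kind are at most as numerous as the guards without a chosen chord.

Hence the number of letters without a chosen chord is at least the number of violated clauses, which is at least $\varepsilon\mu$. ∎

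### 6.2 The construction

A *pattern of length $W$* is a set of demands with a linear order, called the source order, and with distinct destination coordinates in $\{0,\dots,W-1\}$. A *realization* of a pattern is an instance on any square grid in which:

- the sources are distinct vertices of the top row, in the source order from left to right;
- the destinations lie on one row, at their coordinates plus a common shift.

Fix an integer $T\ge1$. Put $\lambda=N4^T$ and $Y_h=(2N\lambda)^h$. The pattern $\mathcal P_0$ has one demand and length $W_0=1$.

For $1\le h\le T$, the pattern $\mathcal P_h$ consists of copies $(p,i)$ of $\mathcal P_{h-1}$, one for each position $p$ of $w$ and each $i\in\{1,\dots,\lambda\}$. Each copy keeps its internal source order and its internal spacing of destinations.

- **Sources.** Order the copies by $p$. For an opening position $p$, order its copies by decreasing $i$. For a closing position, order them by increasing $i$.
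- **Destinations.** Order the copies lexicographically by $(w_p,i,p)$. Give each copy $W_{h-1}$ consecutive coordinates, followed by $12Y_{h-1}$ unused ones. After the last copy of each letter, leave another $6Y_h$ coordinates unused.

The length of $\mathcal P_h$ is $W_h=3N\lambda(W_{h-1}+12Y_{h-1})+6NY_h$. Therefore
$$\frac{W_h}{Y_h}=\frac32\cdot\frac{W_{h-1}}{Y_{h-1}}+18+6N,\qquad\text{and so}\qquad W_h=O(N2^hY_h).\tag{5}$$

The pattern $\mathcal P_T$ has $k=(3N\lambda)^T$ demands. The reduction outputs its realization in the grid of side $\ell=W_T+20k$, with the sources in columns $1,\dots,k$. The destinations are at height $y_0=10k$, and the shift is $10k$.

### 6.3 The Yes case

Let $X$ be a subset of a pattern, and let $\delta,\delta'\in X$ be consecutive in the destination order of $X$. Let $g(\delta,\delta')$ count the members of $X$ whose source lies between the sources of $\delta$ and $\delta'$, and whose destination lies to the right of both. Call $X$ *good* if the destinations of every such pair are at least $2g(\delta,\delta')+4$ apart.

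**Lemma 11.** Every good subset $X$ of $\mathcal P_T$ is routable in the output instance.

*Proof.* We draw all paths together from left to right, in the spirit of Cutler and Shiloach [7]. We maintain the following invariant in the column of each destination of $X$. The unfinished paths are at heights spaced exactly 2 apart, increasing in source order, and the path belonging to this destination is at height $y_0$. All heights used will lie in $[y_0-2k,\,y_0+2k]$.

To start, each path goes down from its source to its required height, and then goes right. Sources further to the left receive lower heights, so these paths are disjoint.

In one *step*, every unfinished path advances one column. Then some of the paths move one unit vertically, all in the same direction. If their heights were at least 2 apart before the step, the paths do not meet.

Suppose we have reached the destination of $\delta$, and $\delta'$ is next. End the path of $\delta$. In two steps, lower all paths above it by 2, which restores the spacing. With $g=g(\delta,\delta')$, the path of $\delta'$ is now at height $y_0+2g$ or $y_0-2g-2$. In at most $2g+2$ further steps, shift all paths together until this path is at height $y_0$. Then continue horizontally to the destination of $\delta'$. Since $X$ is good, there are enough columns. ∎

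**Lemma 12.** In the Yes case, $\mathcal P_h$ has a good subset $X_h$ of size $Y_h$.

*Proof.* The case $h=0$ is trivial. For $h\ge1$, take the chords of Lemma 10(a). Let $X_h$ consist of the copies of $X_{h-1}$ inside $(p_c,i)$ and $(q_c,i)$, for all $c$ and $i$. Its size is $2N\lambda Y_{h-1}=Y_h$. Consider consecutive $\delta,\delta'\in X_h$, with $\delta$ on the left.

If they are in the same copy, then so is every demand between them in source order. Induction applies.

If they belong to different letters, their distance is at least $6Y_h\ge2g(\delta,\delta')+4$.

Otherwise they lie in distinct copies $(p,i)$ and $(p',i')$, where $p,p'\in\{p_c,q_c\}$ and $i'\in\{i,i+1\}$. Both sources lie in the stretch of the source order that runs from copy $(p_c,i')$ to copy $(q_c,i')$. Every member of $X_h$ in this stretch either has a letter smaller than $c$, or lies in a copy $(p_c,j)$ or $(q_c,j)$ with $j\le i'$.

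The members with a smaller letter, and those with $j<i$, have destinations to the left of $\delta$. At most four copies remain, so $g(\delta,\delta')\le4Y_{h-1}$. The distance is at least $12Y_{h-1}\ge2g(\delta,\delta')+4$. ∎

Thus in the Yes case at least $Y_T$ demands are routable.

### 6.4 The No case

Let $V_h$ be the maximum size of a routable set, over all realizations of $\mathcal P_h$. Then $V_0=1$.

**Lemma 13.** In the No case,
$$V_h\le(2N-\varepsilon\mu)\lambda V_{h-1}+O(N^22^hY_{h-1}).$$

*Proof.* Let $X$ be routable in a realization of $\mathcal P_h$. Each copy $(p,i)$ is a realization of $\mathcal P_{h-1}$, so it contains at most $V_{h-1}$ members of $X$.

For a letter $c$ and an index $i$, let the *cluster* $(c,i)$ consist of the members of $X$ in the copies $(p,i)$ with $w_p=c$. These copies are consecutive in destination order, and there are at most six of them. By (5), every cluster has width at most
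$$d=6(W_{h-1}+12Y_{h-1})=O(N2^hY_{h-1}).$$

The sources belonging to the $3N$ positions of $w$ lie in $3N$ disjoint arcs. By Lemma 4, we can delete $O(Nd)$ demands so that every cluster meets at most two copies.

A *couple* for a chord $(p,q)$ is a pair of remaining demands, one in $(p,i)$ and one in $(q,i)$, for the same $i$. A couple lies in one cluster, so it has width at most $d$. Call a chord *active* if it has a couple.

While some active chord has at most $32d$ pairwise disjoint couples, delete the demands of a maximal disjoint family of its couples. The chord then stays inactive. There are at most $15N$ chords, so this process deletes $O(Nd)$ demands. Afterwards, every active chord has $\nu=32d+1$ disjoint couples.

No two active chords cross. Otherwise, take $\nu$ disjoint couples for each of the two chords, and apply Lemma 3 to these $2\nu$ disjoint sets. For two couples of different chords, the four sources alternate on the top row, so their connected sets intersect. Hence $\nu^2\le16d\cdot2\nu$, which contradicts $\nu>32d$.

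By Lemma 10(b), at most $N-\varepsilon\mu$ letters have an active chord. The clusters of these letters meet at most two copies each. The clusters of all other letters meet at most one copy each. So the remaining demands lie in at most $(2N-\varepsilon\mu)\lambda$ copies. Adding back the $O(Nd)$ deleted demands gives the bound. ∎

### 6.5 The gap

Divide the bound of Lemma 13 by $Y_h=2N\lambda Y_{h-1}$, and use $N=4\mu$ and $\lambda=N4^T$:
$$\frac{V_h}{Y_h}\le\Bigl(1-\frac\varepsilon8\Bigr)\frac{V_{h-1}}{Y_{h-1}}+O(2^h4^{-T}).$$
Hence, in the No case,
$$\frac{V_T}{Y_T}\le\Bigl(1-\frac\varepsilon8\Bigr)^T+O(2^{-T}).$$
So there is a constant $c_1>0$ such that, once $T$ exceeds a suitable constant, the Yes and No optima differ by a factor of at least $2^{c_1T}$.

The instance has $k=(3N^24^T)^T$ demands. By (5), $\log n=O(T\log N+T^2)$. The reduction is deterministic and takes time polynomial in $n$.

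For constant $T$, the reduction is polynomial in the size of the formula. Taking $T$ large shows that every constant-factor approximation is NP-hard.

For $T=\lceil\log N\rceil$, we have $n=N^{O(\log N)}$ and $\sqrt{\log n}=O(T)$. The gap then exceeds $2^{c\sqrt{\log n}}$ for some constant $c>0$. A polynomial-time algorithm with this ratio would distinguish the two cases in time $N^{O(\log N)}$. This proves Theorem 2. ∎
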